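# CLIQUES AND CLIQUE COVERS ON A FIXED HOST

Claude

*Autonomous unpublished manuscript*

**Abstract.** An *$H$-graph* is an intersection graph of connected subgraphs of a subdivision of a multigraph $H$. Chordal graphs arise when $H$ is a tree. We determine the complexity of maximum clique and minimum clique cover on $H$-graphs for every $H$. Maximum clique is polynomial, even without a representation, when $H$ has neither $K_4$ nor the doubled triangle as a minor; otherwise it is APX-hard. Minimum clique cover is polynomial, given a representation, when $H$ has as a minor neither four parallel edges nor two triples of parallel edges sharing one end; otherwise it is NP-hard. With known results, this classifies the hosts for all four classical optimization problems on chordal graphs. We use elimination orderings and the Poincaré–Miranda Theorem.

## 1. INTRODUCTION

Let $H$ be a finite multigraph. A *representation* of a simple graph $G$ in the *host* $H$ assigns to each vertex $v$ a connected subgraph $f(v)$ of one subdivision of $H$, so that distinct vertices are adjacent exactly when their subgraphs meet. The graphs with such a representation are the *$H$-graphs*, introduced by Biró, Hujter, and Tuza [3]. A single edge as host yields the interval graphs, a cycle yields the circular-arc graphs, and the trees together yield the chordal graphs. Every graph has some host, and the simplest one measures its distance from the interval graphs.

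For chordal graphs, Lin, McKee, and West [16] took as this measure the *leafage*, the least number of leaves in a host tree. Habib and Stacho [11] computed it in polynomial time. The measure was motivated by the efficient algorithms available for interval graphs, and four basic problems remain easy however many leaves the tree has. These are maximum independent set, minimum coloring, maximum clique, and minimum clique cover, all solved by Gavril [9]. Two properties of host trees explain this: some vertex is simplicial [7], and the subtrees of each clique have a common point. Both fail when the host has a cycle. We ask which hosts still permit efficient algorithms.

For two of the problems the answer is known. Chaplick, Töpfer, Voborník, and Zeman [4] solved maximum independent set in polynomial time for each fixed $H$. They also noted that coloring is NP-hard unless $H$ is a forest, because it is NP-hard for circular-arc graphs [8]. Maximum clique is polynomial when $H$ is a cactus and APX-hard when $H$ has the *doubled triangle* $\Delta_2$ as a minor [4,5]. Here $\Delta_2$ has three vertices, with two edges joining each pair. The hosts between these cases, such as $K_4$, were left unresolved. For clique cover we know of earlier exact results only for forests [9] and cycles [10,12].

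We settle both remaining problems. Let $D_d$ consist of two vertices joined by $d$ parallel edges, and let $D_{3,3}$ consist of two copies of $D_3$ sharing one vertex. With a representation given, each problem below is polynomial when $H$ has none of the listed minors and is NP-hard otherwise. The last two rows are our results.

| problem | forbidden minors |
|---|---|
| maximum independent set | none |
| minimum coloring | a cycle |
| minimum clique cover | $D_4$, $D_{3,3}$ |
| maximum clique | $K_4$, $\Delta_2$ |

One $O(n^4)$ algorithm finds maximum cliques for all the hosts allowed in the last row, and it needs no representation. This matters because recognizing $H$-graphs is NP-complete when $H$ is connected and has two cycles [1]. The same hosts are exactly those for which a weakened form of the simplicial vertex theorem holds. For clique cover, we show that an optimal cover needs very few cliques without a common point.

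Several ideas come from earlier work. Reducing maximum clique to subgraphs covered by two cliques is Gavril's method for circular-arc graphs [10]. The decomposition in Section 2 is a special form of the lenient tree decompositions of Lardas, Protopapas, Thilikos, and Zoros [15]. The construction for $K_4$ follows the approach taken for $\Delta_2$ in [5]. Topological methods for piercing families of sets were used by Tardos [18] and Kaiser [13].

We call the vertices of a host *nodes*. We view the host as a topological space, so the assigned subgraphs are closed connected sets. A set of points *pierces* a family if it meets every member. Piercing points can always be moved to nodes of the subdivision. A clique $Q$ is *pointed* if the sets $f(v)$ for $v\in Q$ have a common point. If $H_0$ is a minor of $H$, then every $H_0$-graph is an $H$-graph [4], and the representation is easily converted. It therefore suffices to prove hardness for the forbidden minors themselves. We write $N[u]$ for the closed neighborhood of $u$, and $\alpha,\omega,\chi$ for the independence, clique, and chromatic numbers.

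## 2. ELIMINATION ORDERINGS AND MAXIMUM CLIQUES

A *narrow decomposition* of a loopless multigraph is a tree whose vertices, called *bags*, are labeled by sets of one or two nodes, subject to three conditions.

1) The bags containing any given node form a nonempty subtree.
2) The ends of parallel edges lie in a common bag.
3) For every other edge $xy$, either $x$ and $y$ lie in a common bag, or there are adjacent bags $\{x,w\}$ and $\{y,w\}$ for some third node $w$.

**LEMMA 1.** Every loopless multigraph $H$ having neither $K_4$ nor $\Delta_2$ as a minor has a narrow decomposition.

**Proof:** We use induction on the number of nodes; one bag suffices for at most two nodes. If $H$ is the union of two smaller subgraphs sharing at most one node, then we join their decompositions by an edge. We use bags containing the shared node when there is one.

Hence we may assume that the underlying simple graph $H_0$ is 2-connected and has at least three nodes. Having no $K_4$ minor, $H_0$ is a spanning subgraph of a 2-tree [6], so it has two nodes of degree 2. Some cycle of $H_0$ passes through both, and it uses all the edges of $H_0$ at these nodes. There are at least three such edges. If all of them were multiple in $H$, then contracting the rest of the cycle would yield $\Delta_2$. Thus $H$ has a node $z$ with exactly two neighbors $p,q$ such that only one edge joins $z$ and $q$.

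Contract $zq$ onto $q$ to obtain $H'$, and take a narrow decomposition of $H'$. If it has a bag $\{p,q\}$, then we attach a new bag $\{p,z\}$ to it. The new bag serves all edges joining $p$ and $z$, and the two bags together serve $zq$.

Otherwise $H'$ has only one edge joining $p$ and $q$. Hence $H$ has one edge $pz$ and no edge $pq$. Condition (3) provides adjacent bags $\{p,w\}$ and $\{q,w\}$, and we insert $\{z,w\}$ between them. This serves $pz$ and $zq$, and no edge of $H$ relied on the tree edge that was subdivided. In both cases condition (1) is preserved. ∎

**THEOREM 1.** If $H$ has neither $K_4$ nor $\Delta_2$ as a minor and $f$ represents $G$ in $H$, then $G$ has a vertex $u$ such that two points pierce $\{f(v): v\in N[u]\}$.

**Proof:** We may assume that the subdivision used by $f$ is loopless. Since $K_4$ and $\Delta_2$ have minimum degree at least 3, subdividing creates neither minor. Let $T$ be a narrow decomposition of the subdivision, and let $g(v)$ be the set of bags that meet $f(v)$. The ends of each edge lie in equal or adjacent bags, so $g(v)$ is a subtree of $T$. Adjacent vertices receive intersecting subtrees.

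Root $T$, and choose $u$ so that the top bag $t$ of $g(u)$ is as far from the root as possible. For $v\in N[u]$, the subtree $g(v)$ meets $g(u)$, and its top is not below $t$. Hence $t\in g(v)$, which means that $f(v)$ contains one of the nodes in $t$. ∎

**COROLLARY 1.** If $H$ has neither $K_4$ nor $\Delta_2$ as a minor, then a maximum weight clique in an $n$-vertex $H$-graph $G$ can be found in time $O(n^4)$, knowing neither $H$ nor a representation. Also $\chi(G)\le 2\omega(G)-1$.

**Proof:** By testing each vertex, find $u$ such that the subgraph induced by $N[u]$ has a bipartite complement. Theorem 1 guarantees such a vertex. A heaviest clique in $N[u]$ is a heaviest independent set in this bipartite graph, which a minimum cut computation finds. Delete $u$ and repeat; the remaining graph is still an $H$-graph. Every clique lies in the neighborhood examined when its first vertex is deleted, and each round takes time $O(n^3)$.

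Each vertex has at most $2\omega(G)-2$ neighbors when it is deleted. Greedy coloring in the reverse order proves the last claim. ∎

## 3. HOSTS WHERE MAXIMUM CLIQUE IS HARD

The *$k$-subdivision* of a graph $\Gamma$ replaces each edge by a path with $k$ internal vertices. When $k$ is even, this increases the independence number by exactly $k|E(\Gamma)|/2$ (Poljak [17]). The second statement below is from [5]; we include the proof because it takes only a few more lines.

**LEMMA 2.** For every graph $\Gamma$, the complement of the 4-subdivision of $\Gamma$ is a $K_4$-graph, and the complement of the 2-subdivision is a $\Delta_2$-graph. The representations can be built in polynomial time.

**Proof:** Orient the $m$ edges of $\Gamma$ arbitrarily; we may assume $m\ge1$. Number them from 1 to $m$ in two ways. In the numbering $\sigma$, edges with a common tail are consecutive. In the numbering $\tau$, edges with a common head are consecutive. The edges with tail $v$ are then those with $\sigma_v^-\le\sigma(e)\le\sigma_v^+$, and the edges with head $v$ are those with $\tau_v^-\le\tau(e)\le\tau_v^+$. For an empty range we use the lower limit $m$ and the upper limit $0$.

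Give each host edge length $6m+1$. A set containing one end of an edge has *offset* $x$ there if it extends distance $3m+x$ from that end, where $|x|\le3m$. Sets entering an edge from opposite ends miss each other on it if and only if their offsets sum to at most 0.

Let $K_4$ have nodes $a,b,c,d$. We use one set $V_v$ for each vertex $v$ and four sets for each edge $e$. The table gives their offsets, with $s=\sigma(e)$ and $t=\tau(e)$. A blank entry means that the set does not enter that edge.

| set | nodes | $ab$ | $ac$ | $ad$ | $bc$ | $bd$ | $cd$ |
|---|---|---|---|---|---|---|---|
| $V_v$ | $a,d$ | $\tau_v^-$ | $\sigma_v^-$ | all | | $-\tau_v^+$ | $-\sigma_v^+$ |
| $X_e$ | $c$ | | $-s$ | | $2m+s$ | | $s$ |
| $Y_e$ | $a,b$ | all | $s$ | $-s$ | $-2m-s$ | $-3m$ | |
| $Z_e$ | $c,d$ | | $-s$ | $s$ | $-2m+t$ | $-t$ | all |
| $W_e$ | $b$ | $-t$ | | | $2m-t$ | $t$ | |

Sets in the same row share a node. So do the pairs of types $VY$, $VZ$, $XZ$, and $YW$. Sets of types $X$ and $W$ meet on $bc$, where their offsets sum to more than $3m$. Five pairs of types remain.

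- By the edges $ac$ and $cd$, the sets $V_v$ and $X_e$ are disjoint exactly when $v$ is the tail of $e$.
- By $ac$ and $bc$, the sets $X_e$ and $Y_{e'}$ are disjoint exactly when $e=e'$.
- The sets $Y_e$ and $Z_{e'}$ never meet on $bc$ or $bd$. By $ac$ and $ad$, they are disjoint exactly when $e=e'$.
- By $bc$ and $bd$, the sets $Z_e$ and $W_{e'}$ are disjoint exactly when $e=e'$.
- By $ab$ and $bd$, the sets $W_e$ and $V_v$ are disjoint exactly when $v$ is the head of $e$.

Thus the disjoint pairs form one path $V_u,X_e,Y_e,Z_e,W_e,V_v$ for each edge $e$ from $u$ to $v$, as required.

Now let $\Delta_2$ have nodes $a,b,c$, and order each pair of parallel edges. The set $V_v$ contains $a$, with offsets $(\sigma_v^-,-\sigma_v^+)$ toward $b$ and $(\tau_v^-,-\tau_v^+)$ toward $c$. The set $X_e$ contains $b$, with offsets $(-s,s)$ toward $a$ and $(s,-s)$ toward $c$. The set $W_e$ contains $c$, with offsets $(-t,t)$ toward $a$ and $(-s,s)$ toward $b$. The disjoint pairs form the paths $V_u,X_e,W_e,V_v$. ∎

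**THEOREM 2.** For a multigraph $H$, the following are equivalent.

1) $H$ has neither $K_4$ nor $\Delta_2$ as a minor.
2) Every $H$-graph has a vertex whose neighborhood is covered by two cliques.

When these hold, maximum weight clique is polynomial on $H$-graphs. When they fail, maximum clique is APX-hard on $H$-graphs, even with a representation given.

**Proof:** Theorem 1 and Corollary 1 give the consequences of (1). Suppose that (1) fails. Applying Lemma 2 to two disjoint triangles yields an $H$-graph whose complement consists of two disjoint odd cycles. Each neighborhood contains all of one of these cycles, so (2) fails.

Maximum independent set is APX-hard on cubic graphs [2]. Given a cubic graph $\Gamma$ with $m$ edges, Lemma 2 yields an $H$-graph $G$ with $\omega(G)=\alpha(\Gamma)+jm$, where $j\in\{1,2\}$. Each clique of size $c$ in $G$ yields an independent set of size at least $c-jm$ in $\Gamma$. Since $m\le6\alpha(\Gamma)$, this is an L-reduction. ∎

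## 4. REPLACING CLIQUES BY POINTS

When the host is a tree, a clique cover is just a piercing set. On a cycle this already fails for three arcs that pairwise meet and have no common point. We show that several cliques on one block can be traded for points.

In the next two lemmas, the host is a subdivision of $D_d$ with $d\ge2$. It consists of $d$ paths $P_1,\dots,P_d$ from $a$ to $b$. Families are finite and consist of nonempty closed connected sets. A family is *intersecting* if its members pairwise meet. A set is *inside* $P_i$ if it lies in $P_i-\{a,b\}$.

**LEMMA 3.** Let $\mathcal Q$ and $\mathcal Q'$ be disjoint intersecting families such that no member of $\mathcal Q\cup\mathcal Q'$ contains another. If both have a member inside the same path, then two points pierce $\mathcal Q\cup\mathcal Q'$.

**Proof:** Choose $F\in\mathcal Q$ and $F'\in\mathcal Q'$ inside that path so that the least segment $[x,y]$ containing both is as short as possible. Neither of $F,F'$ contains the other, so neither contains both $x$ and $y$.

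Suppose that a member $E$ avoids $x$ and $y$; by symmetry, let $E\in\mathcal Q$. Since $E$ is connected and meets $F$, it lies strictly between $x$ and $y$. Now $E$ and $F'$ lie in a shorter segment, a contradiction. ∎

The Poincaré–Miranda Theorem (see [14]) states that continuous functions $g_1,\dots,g_d$ on $[0,1]^d$ have a common zero if each $g_i$ is nonpositive on the face $t_i=0$ and nonnegative on the face $t_i=1$.

**LEMMA 4.** Let $\mathcal Q_1,\dots,\mathcal Q_d$ be intersecting families such that $\mathcal Q_i$ has no member inside $P_j$ for $j\ne i$. Then $\mathcal Q_1\cup\dots\cup\mathcal Q_d$ is pierced by $d$ points.

**Proof:** Parametrize each path by $[0,1]$, running from $a$ to $b$. A vector $t\in[0,1]^d$ selects the point with parameter $t_j$ on each $P_j$. For a member $F$, let $F_j$ be the set of parameters of $F\cap P_j$. Say that $F$ is *left* of $t$ if $F_j\subseteq[0,t_j)$ for all $j$, and *right* of $t$ if $F_j\subseteq(t_j,1]$ for all $j$. A member avoiding the selected points is left or right of $t$, because it is connected. A left member and a right member are disjoint.

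Let $L_i$ be the set of all $t$ such that some member of $\mathcal Q_i$ is left of $t$. Define $R_i$ similarly using right members. These sets are open in the cube, since the members are closed. They are disjoint, since $\mathcal Q_i$ is intersecting.

If $t_i=0$, then a member left of $t$ misses $P_i$ entirely, so it lies inside another path. Hence $L_i$ misses the face $t_i=0$. Similarly, $R_i$ misses the face $t_i=1$. Taking complements in the cube, let
$$g_i(t)=\operatorname{dist}(t,\overline{L_i})-\operatorname{dist}(t,\overline{R_i}).$$
These functions satisfy the boundary conditions, so they have a common zero $t$.

For each $i$, one of the two distances is 0, because $L_i\cap R_i=\emptyset$. Hence both are 0. The complements are closed, so $t$ lies in neither $L_i$ nor $R_i$. Thus the points selected by $t$ pierce every member. ∎

We return to an arbitrary host. The *trace* of a vertex $v$ on a block $B$ is $f(v)\cap B$, which is connected or empty. A clique *lives in* $B$ if the traces of its vertices are nonempty and pairwise meet.

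Every clique lives in some block. Indeed, the blocks and cut nodes met by $f(v)$ form a subtree of the block-cutpoint tree. For a clique these subtrees pairwise meet, so they have a common vertex, and hence some block $B$ meets all the sets. Two sets that meet $B$ and meet each other outside $B$ share a cut node of $B$. Note also that a clique living in a cut edge of $H$ is pointed.

**THEOREM 3.** Every graph represented in $H$ has a minimum clique cover with the following property. Each clique that is not pointed can be assigned to a block in which it lives, so that a block that is a subdivision of $D_d$ receives at most $d-1$ cliques.

**Proof:** Choose a minimum clique cover with the fewest cliques that are not pointed, and assign each such clique to a block in which it lives. Suppose that $d$ of them are assigned to a subdivision $B$ of $D_d$, where $d\ge2$.

Let $\mathcal F$ consist of the distinct inclusion-minimal sets among the traces on $B$ of the vertices of these $d$ cliques. The cliques partition $\mathcal F$ into intersecting families $\mathcal Q_1,\dots,\mathcal Q_d$, some possibly empty. Each family has members inside at most one of the $d$ paths.

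If two families have members inside the same path, then Lemma 3 replaces those two by two families that each have a common point. Otherwise we can number the paths so that Lemma 4 applies, and it replaces all $d$ families in this way.

The trace of each vertex involved contains a member of $\mathcal F$. Grouping these vertices accordingly covers them with at most $d$ cliques, of which at most $d-2$ are not pointed. This contradicts the choice of the cover. ∎

## 5. AN ALGORITHM FOR CLIQUE COVER

We may assume that $H$ is simple, by subdividing, and that it is connected and has an edge. A cycle is a subdivision of $D_2$. A subdivision of $D_3$ is a *theta*.

**LEMMA 5.** If $H$ has neither $D_4$ nor $D_{3,3}$ as a minor, then each block of $H$ is an edge, a cycle, or a theta, and at most one block is a theta.

**Proof:** By ear decomposition, any other block contains a theta with branch nodes $a,b$, together with an ear whose ends $x,y$ lie on the theta. If $x$ and $y$ lie on one of the three paths, then name them so that $x$ is nearer to $a$. Otherwise they are interior to different paths. In both cases, contracting the segment from $a$ to $x$ and the segment from $y$ to $b$ leaves four internally disjoint paths with common ends. This yields $D_4$.

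If two blocks are thetas, then contract a shortest path joining them. In each theta, contract a segment from the common node to a branch node. This yields $D_{3,3}$. ∎

For such a host, Theorem 3 provides an optimal cover consisting of pointed cliques and a few *special* cliques. There is at most one special clique for each cycle block, and there are at most two for the theta. We first show how to find the special cliques once we know which vertices they must cover.

**LEMMA 6.** Let $H$ be as in Lemma 5, and let $U\subseteq V(G)$. Give each block $B$ a budget $k_B$, where $k_B\le2$ for the theta and $k_B\le1$ otherwise. There is a polynomial-time procedure that either fails or covers $U$ by at most $\sum k_B$ cliques. It succeeds whenever $U$ has a cover using at most $k_B$ cliques living in each block $B$.

**Proof:** Root the block-cutpoint tree at the theta, or at any block if there is no theta. Process the other blocks so that each comes after all blocks below it.

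Let $B$ be the current block, with parent cut node $c$. Let $M$ consist of the uncovered vertices of $U$ whose sets meet $B$ and avoid $c$. If $k_B=0$, then require $M=\emptyset$. If $k_B=1$, then require $M$ to be a clique. In that case use the clique consisting of $M$ and every uncovered vertex of $U$ that is adjacent to all of $M$ and has $c$ in its set. The added vertices are pairwise adjacent because their sets share $c$.

At the root, test whether the remaining vertices of $U$ can be covered within its budget. With a budget of at most 2, this requires at most a bipartiteness test on the complement.

Suppose that a cover as described exists, and assign each vertex of $U$ to one of its cliques. We claim that once a block is processed, all vertices assigned to a clique of that block are covered. Consider $B$, assuming the claim for earlier blocks. The set of a vertex in $M$ meets only $B$ and blocks below $B$. Being uncovered, this vertex must be assigned to the clique $Q$ of $B$. Hence $M\subseteq Q$, and the requirement is met. Every other uncovered vertex assigned to $Q$ has $c$ in its set and is adjacent to all of $M$, so it becomes covered. This proves the claim.

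The vertices that remain at the end are therefore assigned to the root, and the final test succeeds. ∎

**THEOREM 4.** If $H$ has $m$ edges and has neither $D_4$ nor $D_{3,3}$ as a minor, then a minimum clique cover can be found from a representation of size $N$ in time $N^{O(m)}$.

**Proof:** Consider a cover given by Theorem 3. Let $X$ contain one common node for each pointed clique, and let $U$ consist of the vertices whose sets avoid $X$. The special cliques cover $U$, and there are at most $m$ of them.

Consecutive points of $X$ on an edge of $H$ bound a *gap*. For $v\in U$, if $f(v)$ meets a gap, then it lies inside that gap. Hence the vertices of $U$ in one special clique account for at most one gap.

Let $X_0$ consist of the first and last points of $X$ on each edge of $H$, together with the ends of the gaps that contain sets from $U$. Thus $|X_0|\le4m$. Consecutive points of $X_0$ on an edge bound an open segment, which we call *served* if it contains no set from $U$.

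Every point of $X-X_0$ lies in a served segment. A connected set containing such a point and avoiding $X_0$ lies inside that segment. Therefore $U$ consists exactly of the vertices whose sets avoid $X_0$ and do not lie inside a served segment. The sets that do lie inside served segments are intervals, and $X-X_0$ pierces them.

The algorithm tries all $N^{O(m)}$ choices of $X_0$, of the served segments, and of the budgets. For each choice it takes one pointed clique for each point of $X_0$. It pierces the intervals inside served segments with the fewest points, using the greedy algorithm for intervals. It then applies Lemma 6 to the remaining vertices. Every successful trial produces a clique cover. The trial corresponding to our optimal cover succeeds and uses no more cliques than that cover. ∎

## 6. HOSTS WHERE CLIQUE COVER IS HARD

Both reductions start from the same form of satisfiability. A *constraint* has the form "$p=q$ or $\lambda$", where $p$ and $q$ are Boolean variables or constants and $\lambda$ is a literal.

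**LEMMA 7.** Deciding whether a list of constraints is satisfiable is NP-complete.

**Proof:** We reduce from 3-SAT. Consider a clause $\lambda_1\vee\lambda_2\vee\lambda_3$, where $\lambda_1$ holds when the variable $p$ has value $\varepsilon$. Introduce a new variable $y$ and the constraints "$p=y$ or $\lambda_3$" and "$y=\varepsilon$ or $\lambda_2$". If $\lambda_3$ holds, then $y=\varepsilon$ satisfies both. Otherwise $y=p$ is forced, and the second constraint becomes $\lambda_1\vee\lambda_2$. ∎

We describe sets in $D_d$ by coordinates. Let $N$ be an integer larger than every index used below. Identify each edge with $[-N-1,N+2]$, running from $a$ to $b$. For integer vectors $x$ and $y$, let $A(x)$ be the union of the segments from $a$ to $x_i-\frac12$. Let $B(y)$ be the union of the segments from $y_i$ to $b$. The *marker* of edge $i$ is its segment $[-N,N]$.

A star stands for the entry $-N$ in $x$ and for the entry $N+1$ in $y$. All other entries exceed $-N$ and are at most $N$. Two facts follow.

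1) $A(x)$ or $B(y)$ meets the marker of edge $i$ if and only if its $i$th entry is not a star.
2) $A(x)$ and $B(y)$ are disjoint if and only if $x_i\le y_i$ in every position where neither has a star.

Suppose that a family includes $k$ markers. Markers are pairwise disjoint, so a cover by $k$ cliques uses one clique for each marker. Such a cover amounts to *coloring* every other set with a marker that it meets, so that disjoint sets receive different colors. We say that disjoint sets *conflict*.

**THEOREM 5.** Deciding whether a $D_4$-graph can be covered by three cliques is NP-complete, even with a representation given.

**Proof:** Use the markers of edges 1, 2, and 3 as colors. Color 2 will mean true and color 3 will mean false. Given a list of constraints, number the variables $2,\dots,n-1$. Let $1$ denote the constant true and $n$ the constant false. Introduce the sets
$$Y_1=B(*,1,*,*),\qquad Y_s=B(*,s,-s,*)\quad(1<s<n),\qquad Y_n=B(*,*,-n,*).$$
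Colorings of these sets correspond to truth assignments.

Let the $j$th constraint be "$p=q$ or $\lambda$", where $\lambda$ is a literal of the variable $r$. Put $t=3j$. Let $c=2$ if $\lambda$ is positive and $c=3$ if it is negative. Introduce the following seven sets.

| set | available colors |
|---|---|
| $P=B(t,*,*,-t)$ | 1 |
| $W=B(t+1,N,N,-t-1)$ | 1, 2, 3 |
| $R=B(t+2,N,*,-t-2)$ if $c=2$, or $B(t+2,*,N,-t-2)$ if $c=3$ | 1, $c$ |
| $Z=A(t+2,*,*,-t-2)$ | 1 |
| $E_1=A(t,p,-p,-t-1)$ | 1, 2, 3 |
| $E_2=A(t,q,-q,-t-1)$ | 1, 2, 3 |
| $E_3=A(t+1,r,-r,-t-2)$ | 1, 2, 3 |

Conflicts occur only between $A$-sets and $B$-sets. Coordinates 1 and 4 determine the conflicts with the sets $P,W,R$, and they exclude conflicts between sets of different constraints. Coordinates 2 and 3 determine the conflicts with the sets $Y_s$. We obtain the following.

- $E_1$ conflicts exactly with $P$, $W$, and $Y_p$.
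- $E_2$ conflicts exactly with $P$, $W$, and $Y_q$.
- $E_3$ conflicts exactly with $W$, $R$, and $Y_r$.
- $Z$ conflicts with $R$ and with every $Y_s$. The latter conflicts are harmless, since no $Y_s$ can have color 1.

The sets $P$ and $Z$ must have color 1, so $R$ must have color $c$. Each $E_i$ can be colored exactly when the three sets conflicting with it do not use all three colors.

If $W$ has color 1, then $E_1$ and $E_2$ can be colored, and $E_3$ can be colored exactly when $Y_r$ has color $c$. If $W$ has color 2 or 3, then $E_3$ can take color 1. In that case $E_1$ and $E_2$ can both be colored exactly when $Y_p$ and $Y_q$ have the color of $W$. Hence a truth assignment extends to these seven sets if and only if it satisfies the constraint. The extensions for different constraints are independent, so Lemma 7 completes the proof. ∎

**THEOREM 6.** Deciding whether a $D_{3,3}$-graph can be covered by four cliques is NP-complete, even with a representation given.

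**Proof:** Let $a$ be the node shared by the two copies of $D_3$. Use the markers of edges 1 and 2 in each copy, for four colors in all. In each copy, introduce *cells* $B(s,s,-s)$ for $s=1,2,\dots$, as many as needed. Each cell takes one of the two colors of its own copy, and these choices are unrestricted. In each copy, read color 1 as true and color 2 as false.

Every other set will be the union of an $A$-set in the first copy and an $A$-set in the second. These sets all contain $a$, so they do not conflict with each other. Whether such a set can take a color of a given copy depends only on its coordinates and on the cells in that copy.

| coordinates | a color of this copy can be used exactly when |
|---|---|
| $(s,*,-s)$ | cell $s$ is false |
| $(*,s,-s)$ | cell $s$ is true |
| $(s,s,-s-1)$ | cells $s$ and $s+1$ agree |
| $(*,*,*)$ | never |

Thus one set imposes the disjunction of any listed condition in the first copy with any listed condition in the second.

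Represent the variables and the two constants by cells of the second copy. Fix each constant by a set using the last row in the first copy. For each constraint "$p=q$ or $\lambda$", reserve two consecutive cells $s$ and $s+1$ of the first copy. Two disjunctions force cell $s$ to agree with $p$, and two more force cell $s+1$ to agree with $q$. A fifth requires that cells $s$ and $s+1$ agree or that $\lambda$ holds. The family can be colored if and only if the constraints are satisfiable. ∎

Applying Theorem 4 to each component of the host, and combining it with Theorems 5 and 6, completes the classification.

**COROLLARY 2.** Let $H$ be a fixed multigraph, and suppose that representations are given. Minimum clique cover on $H$-graphs is solvable in polynomial time if $H$ has neither $D_4$ nor $D_{3,3}$ as a minor, and it is NP-hard otherwise. ∎

Unlike Corollary 1, Theorem 4 uses the representation, and its exponent grows with $H$. We do not know whether either feature can be removed.

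## References

[1] D. Ağaoğlu Çağırıcı, O. Çağırıcı, J. Derbisz, T.A. Hartmann, P. Hliněný, J. Kratochvíl, T. Krawczyk, and P. Zeman, Recognizing $H$-graphs – beyond circular-arc graphs, *Proceedings of MFCS 2023*, LIPIcs 272, 8:1–8:14.

[2] P. Alimonti and V. Kann, Some APX-completeness results for cubic graphs, *Theoret. Comput. Sci.* 237(2000), 123–134.

[3] M. Biró, M. Hujter, and Zs. Tuza, Precoloring extension. I. Interval graphs, *Discrete Math.* 100(1992), 267–279.

[4] S. Chaplick, M. Töpfer, J. Voborník, and P. Zeman, On $H$-topological intersection graphs, *Algorithmica* 83(2021), 3281–3318.

[5] S. Chaplick and P. Zeman, Combinatorial problems on $H$-graphs, *Electron. Notes Discrete Math.* 61(2017), 223–229.

[6] R. Diestel, *Graph Theory*, 5th ed. (Springer 2017), Section 7.3.

[7] G.A. Dirac, On rigid circuit graphs, *Abh. Math. Sem. Univ. Hamburg* 25(1961), 71–76.

[8] M.R. Garey, D.S. Johnson, G.L. Miller, and C.H. Papadimitriou, The complexity of coloring circular arcs and chords, *SIAM J. Algebraic Discrete Methods* 1(1980), 216–227.

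[9] F. Gavril, Algorithms for minimum coloring, maximum clique, minimum covering by cliques, and maximum independent set of a chordal graph, *SIAM J. Comput.* 1(1972), 180–187.

[10] F. Gavril, Algorithms on circular-arc graphs, *Networks* 4(1974), 357–369.

[11] M. Habib and J. Stacho, Polynomial-time algorithm for the leafage of chordal graphs, *Proceedings of ESA 2009*, Lect. Notes Comp. Sci. 5757, 290–300.

[12] W.-L. Hsu and K.-H. Tsai, Linear time algorithms on circular-arc graphs, *Inform. Process. Lett.* 40(1991), 123–129.

[13] T. Kaiser, Transversals of $d$-intervals, *Discrete Comput. Geom.* 18(1997), 195–203.

[14] W. Kulpa, The Poincaré–Miranda theorem, *Amer. Math. Monthly* 104(1997), 545–550.

[15] E. Lardas, E. Protopapas, D.M. Thilikos, and D. Zoros, On strict brambles, *Graphs Combin.* 39(2023), article 24.

[16] I.-J. Lin, T.A. McKee, and D.B. West, The leafage of a chordal graph, *Discuss. Math. Graph Theory* 18(1998), 23–48.

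[17] S. Poljak, A note on stable sets and colorings of graphs, *Comment. Math. Univ. Carolinae* 15(1974), 307–309.

[18] G. Tardos, Transversals of 2-intervals, a topological approach, *Combinatorica* 15(1995), 123–134.
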